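\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip, all]{xy}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mot}{{\rm mot}}
\newcommand{\lse}{{\rm lse}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\hD}{\widehat{\Delta}}
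\newcommand{\ov}{\overline}

\begin{document}
\title{Motivic cohomology of singular fibers in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every weight above the dimension, the motivic cohomology of an affine scheme of finite type over a field is the left Kan extension of the higher Chow complexes of open subsets of affine spaces. A relative version holds for singular and thickened fibers of projective morphisms between smooth varieties. The results are integral, cover all degrees and all characteristics, and involve neither sheafification nor stabilization. In particular, lisse motivic cohomology is motivic cohomology in this range.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that, in weights above the dimension, the motivic cohomology of a singular scheme can be read off from algebraic cycles on smooth varieties around it.

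Park and \"Unver \cite{PU} proposed to describe the motivic cohomology of $k[t]/(t^e)$ by cycles over $k[[t]]$, modulo congruence. In characteristic $0$ they recovered the Milnor $K$-groups in this way, and they expressed the hope that some variation of the idea works in other degrees and for other singular schemes. J. Park \cite{JP} later defined groups of this kind from cycles on formal neighborhoods. Pulling cycles back from smooth varieties is an older idea, found in Fulton \cite{Fu} and in the tubular neighborhoods of Levine \cite{LeT}.

The hope now has a precise form. Elmanto and Morrow \cite{EM} constructed, by trace methods, complexes $\Z(q)^{\mot}(X)$ that are the graded pieces, up to shift, of a filtration on $K(X)$. For a $k$-algebra $A$, the derived form of ``cycles on smooth varieties modulo congruence'' is the \emph{lisse} complex
$$\Z(q)^{\lse}(A)=\colim_{\Spec A\to N}\Z(q)(N),$$
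where $N$ runs over the smooth affine $k$-schemes. They prove that it equals $\tau^{\leq q}\Z(q)^{\mot}(A)$ when $A$ is local. The known integral ways to pass from it to the whole theory force descent on it. Kelly and Saito \cite{KS} sheafify it for the pro-cdh topology. D. Park \cite{DP} imposes Nisnevich descent, blow-up excision and $\PP^1$-stability, assuming resolution of singularities in positive characteristic.

We prove that no correction is needed in the \emph{stable range}, by which we mean that the weight exceeds the dimension. Let $k$ be any field.

\begin{thm}\label{thm:affine}
Let $A$ be a finitely generated $k$-algebra and let $q>\dim A$. Then the natural maps
$$\colim_{\Spec A\to U}\Z(q)(U)\longrightarrow \Z(q)^{\lse}(A)\longrightarrow\Z(q)^{\mot}(A)$$
are equivalences, where $U$ runs over the principal open subsets of affine spaces over $k$.
\end{thm}

So in this range the lisse complex satisfies Nisnevich descent, although no topology enters its definition. There is a relative version, which we also state in terms of cycles. For a simplicial resolution $P_\bullet$ of $A$ by smooth algebras, Definition \ref{defn:cycles} gives groups $\CH^q(Y,P_\bullet;n)$. They are the homology groups of an explicit complex of Bloch's cycles on Zariski neighborhoods.

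\begin{thm}\label{thm:main}
Let $Y\to S=\Spec R$ be a projective morphism of smooth $k$-schemes. Let $A$ be a finitely generated $R$-algebra with $\Tor_j^R(\cO_Y,A)=0$ for $j>0$, and put $X=Y\otimes_RA$. If $q>\dim X$, then
$$\colim_{\Spec A\to U}\Z(q)(Y\times_SU)\longrightarrow\Z(q)^{\mot}(X)$$
is an equivalence, where $U$ runs over the principal open subsets of affine spaces over $S$. Moreover, for every smooth resolution $P_\bullet$ of $A$ over $R$ and every $n\in\Z$,
$$\CH^q(Y,P_\bullet;n)\simeq H^{2q-n}_{\mot}(X,\Z(q)).$$
\end{thm}

The theorem applies to every affine scheme of finite type, to its products with smooth projective varieties, and to every complete intersection in $\PP^r_A$ (take for $Y$ the universal one). It also applies to the reduction modulo $t^e$ of a smooth variety that is flat and projective over $k[t]$. For a fat point it covers all positive weights. For an arbitrary quasi-projective scheme one takes a finite \v{C}ech complex of these cycle complexes, as one does for coherent sheaves; see Corollary \ref{cor:qproj}. The bound on $q$ in Theorem \ref{thm:main} cannot be lowered; see Remark \ref{remk:sharp}.

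The mod $t^e$ moving lemma of \cite{PU} replaces cycles over $k[[t]]$ by cycles over $k[t]_{(t)}$ in the Milnor range. The heart of our proof is a homological statement of the same kind, valid in all degrees and along subschemes of any dimension. Its general form is Theorem \ref{thm:nbhd}.

\begin{thm}\label{thm:nbhd intro}
Let $P_\bullet$ be a smooth resolution of a finitely generated $k$-algebra $A$. Let $P^{\loc}_\bullet$, $P_\bullet^h$ and $\widehat P_\bullet$ be its localization, henselization and completion along $\Spec A$. If $q>\dim A$, then
$$|\Z(q)(P_\bullet^{\loc})|\simeq|\Z(q)(P_\bullet^{h})|\simeq|\Z(q)(\widehat P_\bullet)|,$$
and this complex does not depend on $P_\bullet$.
\end{thm}

Here is the idea. The discrepancy between Zariski and \'etale neighborhoods has two properties. First, every class in its top cohomology is the difference of the two ends of a \emph{rational} path. This comes from general position, and it is where $q>\dim A$ is used. Second, the two ends of a rational path always agree. To see this we rescale the parameter of the path by a cut-off function, which lets us transfer classes along an \'etale map that is not finite. So the discrepancy vanishes.

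Henselian neighborhoods then yield a Mayer--Vietoris property, and Zariski neighborhoods yield a blow-up formula. Together they reduce Theorem \ref{thm:affine} to valuation rings. Resolution of singularities is not used.

Several tools are borrowed. Semi-local simplices come from Friedlander--Suslin \cite{FS} and Levine \cite{LeC}. The rescaling is that of Quillen's patching \cite{Qu} and of the Witt vector action on $NK$-groups \cite{We}. The normal form of \'etale neighborhoods is Gabber's \cite{Ga}. The use of derived blow-ups and pro-systems follows Kerz--Strunk--Tamme \cite{KST}.

\bigskip

\textbf{Conventions.} We fix $q\geq1$. Limits and colimits of complexes are taken in the derived $\infty$-category, and $|-|$ is the realization of a simplicial object. An animated ring is a simplicial commutative ring up to weak equivalence. For a closed subscheme $Z$ of an affine scheme $V$, we write $V_{(Z)}$ for the limit of the principal open neighborhoods of $Z$. We evaluate functors on rings and on their spectra without distinction, and $\dim\emptyset=-\infty$.

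\section{Recollections, definitions and basic results}

\subsection{Higher Chow cycles}\label{sec:HC}

Let $N$ be a smooth quasi-projective $k$-scheme. Bloch's simplicial complex $z^q(N,\bullet)$ is homotopy invariant and satisfies localization \cite{B1}, \cite{B2}. For a finite set $\cW$ of closed subvarieties of $N$, let $z^q_{\cW}(N,\bullet)$ be generated by the subvarieties that also meet $W\times\sigma$ properly, for all $W\in\cW$ and all faces $\sigma$. The \emph{moving lemma} says that $z^q_{\cW}(N,\bullet)\to z^q(N,\bullet)$ is a quasi-isomorphism (\cite[Lemma 4.2]{B1}, \cite{B2}; \emph{cf.} \cite[Theorem 1.10]{KL}).

The Friedlander--Suslin complex $FS^q(N)\subset z^q(N\times\A^q,\bullet)$ consists of the cycles quasi-finite over $N\times\Delta^\bullet$. It is a complex of Nisnevich sheaves with transfers, and the inclusion is a quasi-isomorphism Zariski locally on $N$. Its hypercohomology is $\Z(q)(N)[2q]$. See \cite{FS}, \cite{Vo} and \cite[Lectures 16, 19]{MVW}. In particular $\Z(q)(N)$ lies in cohomological degrees $\leq 2q$.

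Write $\Z(q)_D$ for cohomology with supports in $D$. The following is a special case of the homotopy coniveau tower of \cite{LeC}.

\begin{lem}\label{lem:coniveau}
Let $\Phi_n$ be the set of closed subsets of $N\times\Delta^n$ that meet every $N\times\sigma$ and every $W\times\sigma$, $W\in\cW$, in codimension $\geq q$. Then
$$\big|\colim_{D\in\Phi_\bullet}\Z(q)_D(N\times\Delta^\bullet)\big|\longrightarrow|\Z(q)(N\times\Delta^\bullet)|$$
is an equivalence.
\end{lem}

\begin{proof}
Shift by $2q$. By the moving lemma, the target is the total complex of the double complex of cycles on $N\times\Delta^n\times\Delta^p$ that meet all $N\times\sigma\times\sigma'$ and $W\times\sigma\times\sigma'$ properly. By localization, $\Z(q)_D[2q]$ is the free abelian group on the codimension $q$ components of $D$. So the map is the inclusion of the row $p=0$. By the moving lemma and homotopy invariance, all face maps between rows are quasi-isomorphisms.
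\end{proof}

\subsection{Motivic cohomology of singular schemes}\label{sec:EM}

Put $M=\Z(q)^{\mot}$. We use the following results.
\begin{enumerate}
\item[(M1)] $M$ is a Nisnevich sheaf that commutes with filtered colimits of rings and restricts to $\Z(q)$ on smooth $k$-schemes. It takes the blow-up square of a regular closed immersion to a cartesian square \cite[Theorem 1.1]{EM}.
\item[(M2)] For $j\geq0$, let $\mathsf T(j)$ be the Hodge-completed derived de Rham complex $\widehat{L\Omega}^{\geq j}_{-/\mathbb Q}$ in characteristic $0$, and the syntomic complex $\Z_p(j)^{\rm syn}$ in characteristic $p$. There is a map $\Z(j)^{\mot}\to\mathsf T(j)$ whose fiber is a cdh sheaf. Also $\Z(0)^{\mot}$, and hence $\mathsf T(0)$, is a cdh sheaf \cite[Theorem 1.1, Corollary 1.7]{EM}.
\item[(M3)] $\Z_p(q)^{\rm syn}$ is a derived $p$-complete functor of animated $\mathbb F_p$-algebras, which modulo $p$ commutes with sifted colimits. Its relative term for a henselian pair lies in degrees $\leq q$ \cite[Theorems 5.1, 5.2]{AMMN}.
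\item[(M4)] For a local $k$-algebra $A$, we have $\Z(q)^{\lse}(A)\simeq\tau^{\leq q}M(A)$. The group $H^qM(A)$ is the improved Milnor $K$-group \cite[Theorems 1.9, 1.10]{EM}, hence a quotient of $K_q^M(A)$ by \cite{Ke}.
\item[(M5)] $M$ takes an abstract blow-up square of noetherian $k$-schemes to a cartesian square of pro-complexes, once the center and its preimage are replaced by their systems of thickenings \cite[Theorem 1.15]{EM}.
\item[(M6)] For a henselian valuation ring $V$, the complex $M(V)$ lies in degrees $\leq q$; see \cite[Theorem 1.4]{EM} and \cite[Theorem 5.1]{Bo}.
\end{enumerate}
In \cite{EM} the lisse complex is extended from smooth algebras over the prime field. This gives the same functor on $k$-algebras, because smooth $k$-algebras are ind-smooth over the prime field.

\subsection{Resolutions and the Kan extension}\label{sec:Kan}

We work in the following setting.

\begin{quote}
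\textbf{Situation $(\star)$:} $Y\to S=\Spec R$ is a projective morphism of smooth $k$-schemes. For an $R$-algebra $B$, put $Y_B=Y\otimes_RB$ and $E_Y(B)=M(Y_B)$.
\end{quote}

\begin{defn}
An $R$-algebra is \emph{elementary} if it has the form $R[x_1,\dots,x_n][1/h]$. For an animated $R$-algebra $A$, put
$$F_Y(A)=\colim_{B\to A,\ B\text{ elementary}}E_Y(B).$$
When $Y=S=\Spec k$ we write $F$ for $F_Y$.
\end{defn}

On ordinary algebras there is a natural map $F_Y\to E_Y$. Both functors commute with filtered colimits, so the map is an equivalence on ind-elementary algebras.

A \emph{resolution} of $A$ is a simplicial $R$-algebra $P_\bullet$ with $|P_\bullet|\simeq A$. We call it smooth, ind-smooth or ind-elementary if every $P_m$ is so over $R$. We call it \emph{polynomial} if every $P_m$ is a polynomial algebra in finitely many variables. Every finitely generated algebra has a polynomial resolution. A resolution is \emph{local} if every element of $P_m$ that becomes a unit in $\pi_0A$ is a unit.

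\begin{lem}\label{lem:flat}
Let $P_\bullet\to P'_\bullet$ be a levelwise flat map of simplicial rings. Put $\Lambda=\pi_0|P_\bullet|$ and suppose $\Lambda\otimes_{P_m}P'_m=\Lambda$ for all $m$. Then $|K_\bullet|\simeq|K_\bullet\otimes_{P_\bullet}P'_\bullet|$ for every simplicial complex $K_\bullet$ of $P_\bullet$-modules.
\end{lem}

\begin{proof}
Realization commutes with derived tensor products, so it suffices to treat $K_\bullet=P_\bullet$. The cofiber of $|P_\bullet|\to|P_\bullet'|$ is connective and is killed by $-\otimes^L_{|P_\bullet|}\Lambda$. This functor preserves the lowest nonzero homotopy group, so the cofiber is zero.
\end{proof}

So the localization $P_\bullet^{\loc}$ and the henselization $P^h_\bullet$ of a resolution along $\Spec\pi_0A$ are local resolutions of $A$. If $P_\bullet$ is smooth, the same holds for the completion, which is ind-smooth by Popescu's theorem. More generally, let $A'$ be a localization of an ordinary algebra $A$. Inverting in each $P_m$ the elements that become units in $A'$ gives a local resolution of $A'$: first invert those of $P_0$, and then apply the lemma.

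\begin{lem}\label{lem:resolution}
If $P_\bullet$ is a local resolution of $A$, then $F_Y(A)\simeq|F_Y(P_\bullet)|$. If it is also ind-elementary, then $F_Y(A)\simeq|E_Y(P_\bullet)|$.
\end{lem}

\begin{proof}
The functor $F_Y$ is a colimit of functors ${\rm Map}(B,-)\otimes K$, with $K$ a complex and $B=R[x_1,\dots,x_n][1/h]$. Since $P_\bullet$ is local, ${\rm Map}(B,P_\bullet)$ is the preimage in $P_\bullet^n$ of the subset of $(\pi_0A)^n$ where $h$ is a unit. Its realization is therefore ${\rm Map}(B,A)$.
\end{proof}

\subsection{The cycle complex of a resolution}

Let $P_\bullet$ be a smooth resolution of a finitely generated $R$-algebra $A$, and let $V^m=\Spec P_m$. The \emph{faces} of $V^m$ are the images of the iterated coface maps. They are smooth closed subschemes containing $\Spec A$.

\begin{defn}\label{defn:cycles}
For a principal open neighborhood $U$ of $\Spec A$ in $V^m$, let $\cW(U)$ be the set of components of the preimages in $Y_U$ of the faces of $V^m$. Let $z^q(Y,P_\bullet)$ be the total complex of
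$$(m,n)\longmapsto\varinjlim_U\ z^q_{\cW(U)}(Y_U,n),$$
whose two differentials are the alternating sums of the restrictions to the faces of $V^m$ and of $\Delta^n$. Put $\CH^q(Y,P_\bullet;n)=H_n\,z^q(Y,P_\bullet)$.
\end{defn}

\begin{exm}
For $A=k[t]/(t^e)$, one can take $P_m=k[t,u_0,\dots,u_m]/(\sum u_i-t^e)$. The fibers at $t=0$ are the additive simplices of Bloch and Esnault \cite{BE}. Here $P_0=k[t]$ and $P_1=k[t,u]$, with the faces $u=0$ and $u=t^e$. Two congruent functions $a$ and $a+bt^e$ are the faces of $a+bu$. So level $1$ imposes congruences modulo $t^e$, and the higher levels keep track of the relations among them.
\end{exm}

\begin{lem}\label{lem:cycles}
We have $z^q(Y,P_\bullet)\simeq|E_Y(P_\bullet^{\loc})|[2q]$, compatibly with restriction to open subsets.
\end{lem}

\begin{proof}
For open subsets $N\subset Y_U$, consider the chain maps
$$FS^q(N)\longrightarrow z^q_{\cW(U)\times\A^q}(N\times\A^q,\bullet)\longleftarrow z^q_{\cW(U)}(N,\bullet).$$
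They commute strictly with restriction to open subsets and to the faces of $V^m$. By \S\ref{sec:HC}, the first is a local quasi-isomorphism, and the second is a quasi-isomorphism between presheaves that satisfy Zariski descent. Take hypercohomology on $Y_U$, then the colimit over $U$, and then the total complex over $m$.
\end{proof}

\section{Stable range I: comparison of neighborhoods}\label{sec:nbhd}

In this section we are in Situation $(\star)$, and we write $E=E_Y$. The goal is Theorem \ref{thm:nbhd}.

\subsection{Semi-local simplices}

Let $V$ be a smooth affine $S$-scheme and $Z\subset V$ a closed subscheme. Define a cosimplicial scheme by
$$\hD^m_{V,Z}=(V\times\Delta^m)_{(Z\times\{\text{vertices}\})}.$$

\begin{prop}\label{prop:acyclic}
If $\dim Y_Z<q$, then $|E(\hD^\bullet_{V,Z})|=0$.
\end{prop}

\begin{proof}
Write $\hD^m=\hD^m_{V,Z}$. For a principal neighborhood $U$ of $Z\times\{\text{vertices}\}$ in $V\times\Delta^m$, let $\cW$ consist of the components of the following closed subsets of $Y_U$: the preimages of the faces of $\Delta^m$, and the sets $Y_Z\times v$ for the vertices $v$. Define $\Phi_n$ for $(Y_U,\cW)$ as in Lemma \ref{lem:coniveau}, and put
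$$K_{m,n}=\colim_{U}\ \colim_{D\in\Phi_n}\ \Z(q)_D(Y_U\times\Delta^n).$$
A cosimplicial operator maps each face smoothly onto a face. So these families of supports are stable under pull-back, and $K_{\bullet,\bullet}$ is bisimplicial. By Lemma \ref{lem:coniveau}, the map $K_{m,n}\to E(\hD^m\times\Delta^n)$ is an equivalence after realization in $n$, hence on the realizations of the diagonals.

Let $\gamma:\hD^m\to\hD^m\times\Delta^m$ be the graph of the projection to $\Delta^m$. It is a cosimplicial map, and $\gamma^*$ is an equivalence by homotopy invariance. So the composite
$$|K_{\bullet,\bullet}|\longrightarrow|E(\hD^\bullet\times\Delta^\bullet)|\xrightarrow{\ \gamma^*\ }|E(\hD^\bullet)|$$
is an equivalence.

On the other hand, every $D\in\Phi_m$ misses $Y_Z\times v\times v$ for each vertex $v$, because $\dim Y_Z<q$. As $Y$ is proper over $S$, the image of $\gamma^{-1}D$ in $U$ is closed. It misses $Z\times\{\text{vertices}\}$, so $\gamma^{-1}D$ is empty over $\hD^m$. Thus the composite factors through cohomology with empty supports, which is zero.
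\end{proof}

\subsection{Correspondences with supports}\label{sec:corr}

We need strict models for some transfers. Let $\mathcal I$ be a $K$-injective complex of injective Nisnevich sheaves with transfers that is quasi-isomorphic to $FS^q[-2q]$. Its sections compute $\Z(q)$; see \cite[Lecture 13]{MVW}. For a smooth affine $S$-scheme $W$ and a closed subset $D\subset W$, put
$$E_D(W)={\rm Hom}\big(\Z_{\rm tr}(Y_W)/\Z_{\rm tr}(Y_{W-D}),\,\mathcal I\big),$$
where the quotient is taken in Nisnevich sheaves. This complex is the fiber of $E(W)\to\Z(q)(Y_{W-D})$.

Let $W\xleftarrow{p}\Gamma\xrightarrow{r}W'$ be $S$-morphisms, with $p$ flat, separated and quasi-finite. Let $D'\subset W'$ be closed, and suppose that $r^{-1}D'$ is finite over $W$, with image in $D$. Then $(p,r)$ defines a chain map
\begin{equation}\label{eqn:corr}
E_{D'}(W')\longrightarrow E_D(W).
\end{equation}
Indeed, Nisnevich locally on $W$ we have $\Gamma=\Gamma_1\sqcup\Gamma_2$, with $\Gamma_1$ finite and $\Gamma_2\cap r^{-1}D'=\emptyset$. The finite flat scheme $Y_{\Gamma_1}$ gives a finite correspondence to $Y_{W'}$. Modulo $\Z_{\rm tr}(Y_{W'-D'})$, it does not depend on the decomposition and it vanishes over $W-D$. This gives a map of the quotient sheaves.

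The maps \eqref{eqn:corr} are additive in $\Gamma$, and they do not change if we shrink $\Gamma$ to an open neighborhood of $r^{-1}D'$. They compose by fiber products, as finite flat correspondences do. All of these are equalities of chain maps.

\subsection{Rational paths}\label{sec:paths}

Let $W$ be a smooth affine $S$-scheme with a closed subscheme $Z=V(I)$, and let $c$ be the coordinate of $\A^1$. Call a closed subset $D\subset W\times\A^1$ \emph{admissible} if it misses $W\times0$ and $Z\times1$. Equivalently, $D\subset V(h)$ for some $h\in\cO(W)[c]$ with $h(0)=1$ and $h(1)$ invertible on $Z$. Put
$$\cN(W)=\varinjlim_{D\text{ admissible}}E_D(W\times\A^1),$$
and let $\cN(W_{(Z)})$ be the colimit over the principal neighborhoods of $Z$. By homotopy invariance there is a fiber sequence
\begin{equation}\label{eqn:N}
\cN(W_{(Z)})\longrightarrow E(\hD^0_{W,Z})\longrightarrow E(\hD^1_{W,Z}).
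\end{equation}
The monoid $1+I$ acts on $\cN(W)$, where $g$ acts by the pull-back $[g]$ along $c\mapsto gc$.

\begin{lem}\label{lem:localization}
If $W^\bullet$ is the spectrum of a smooth resolution of $\cO(Z)$, then $|\cN(W^\bullet)|\simeq|\cN(W^\bullet_{(Z)})|$.
\end{lem}

\begin{proof}
First take a single $W$ and $g\in1+I$. The operator $[g]$ is invertible on $\cN(W[1/g])$. If $h\in\cO(W)[1/g][c]$ and $h(0)=1$, then $h(g^ec)$ lifts to $1+gc\,\cO(W)[c]$ for $e\gg0$. Its zero set is then closed in $W\times\A^1$ and lies over $W[1/g]$. By excision, every class on $W[1/g]$ comes from $W$ after applying a power of $[g]$. For the same reason, every class on $W$ that dies on $W[1/g]$ is killed by a power of $[g]$.

So $\cN(W_{(Z)})$ is quasi-isomorphic to the localization of $\cN(W)$ at $1+I$. Now let $I_m$ be the ideal of $Z$ in $W^m$. The simplicial ideal $I_\bullet$ is acyclic, so the monoid $1+I_\bullet$ is connected. Apply Lemma \ref{lem:flat} to the monoid ring $\Z[1+I_\bullet]$ and its localization at $1+I_\bullet$.
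\end{proof}

Let $V=\Spec P$ be smooth over $S$, and let $Z=V(I)$. Let $V'\to V$ be an \'etale map of affine schemes with a section over $Z$. The next lemma is due to Gabber \cite{Ga}.

\begin{lem}\label{lem:Gabber}
There are $a\geq0$ and a monic $\chi\in P[t]$, congruent to $\chi_0=t^a(t-1)$ modulo $I$, such that $V'_{(Z)}$ is isomorphic over $V$ to the localization of $\Spec P[t]/(\chi)$ along $Z\times\{t=1\}$.
\end{lem}

\begin{proof}
By Zariski's main theorem, $V'$ is open in $\Spec B$ with $B$ finite over $P$. The section gives a decomposition $B/IB=P/I\times B'$. Lift $(1,0)$ to $b\in B$. Choose generators $b_0=b,b_1,\dots,b_a$ of the $P$-module $B$ such that $b_1,\dots,b_a$ map to $0$ in $P/I$. Modulo $IB$ we have $bb_0\equiv b_0$, and $bb_j\equiv0$ for $j\geq1$. The determinant trick gives a monic $\chi\equiv\chi_0$ with $\chi(b)=0$.

Under the finite map $\Spec B\to\Spec P[t]/(\chi)$, the scheme-theoretic preimage of $Z\times1$ is the section. After localizing along $Z\times1$, the map is \'etale, because both sides are \'etale over $V$ there. It has degree one, so it is an isomorphism.
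\end{proof}

\begin{prop}\label{prop:etale}
Let $V^\bullet$ be the spectrum of a polynomial resolution of $P/I$ over $P$, and let $V'^\bullet=V^\bullet\times_VV'$. Then $|\cN(V^\bullet_{(Z)})|\to|\cN(V'^\bullet_{(Z)})|$ is an equivalence.
\end{prop}

\begin{proof}
Take $\chi$ as in Lemma \ref{lem:Gabber}. Put
$$\ov W=\Spec P[t]/(\chi),\qquad g=t\chi'(t),\qquad W=\ov W[1/g].$$
Over $Z$, the function $g$ is the idempotent $t^a$. So $\pi:W\to V$ is \'etale, it is an isomorphism over $Z$, and $g=1$ there. A superscript $m$ denotes base change to $V^m$. By Lemmas \ref{lem:localization} and \ref{lem:Gabber}, it is enough to show that
$$\pi^*:|\cN(V^\bullet)|\longrightarrow|\cN(W^\bullet)|$$
is an equivalence. We use the following remark three times. If a simplicial set parametrizes operators on simplicial complexes, compatibly with faces and degeneracies, then vertices in the same component induce homotopic maps on realizations.

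\textbf{Step 1: transfers.} For $e\geq1$, let $\cN_e(W^m)$ be defined by those admissible $D$ for which
$$D_e=\{(w,c)\in W^m\times\A^1:(w,g^ec)\in D\}$$
is closed in $\ov W{}^m\times\A^1$. These families are simplicial and increase with $e$. As in the proof of Lemma \ref{lem:localization}, they exhaust the admissible sets, so $\cN=\varinjlim\cN_e$. They contain the preimages of the admissible subsets of $V^m\times\A^1$, so $\pi^*$ factors through each $\cN_e$.

The set $D_e$ is finite over $V^m\times\A^1$, and its image is admissible. So the correspondence
$$\Gamma=W^m\times\A^1,\qquad p(w,c)=(\pi w,c),\qquad r(w,c)=(w,g^ec)$$
defines a simplicial map $\tau_e:\cN_e(W^\bullet)\to\cN(V^\bullet)$.

\textbf{Step 2: injectivity.} Let $\psi\in\cO(V^m)[t]$ be monic and congruent to $\chi_0$ modulo the ideal $I_m$ of $Z$. Consider the finite flat correspondence
$$\Gamma=\{\psi(t)=0\}\times\A^1,\qquad p(v,t,c)=(v,c),\qquad r(v,t,c)=\big(v,(t\psi'(t))^ec\big).$$
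Over $Z$, the function $t\psi'(t)$ takes only the values $0$ and $1$. So the correspondence preserves admissibility, and it defines an endomorphism $\Theta(\psi)$ of $\cN(V^m)$.

By \S\ref{sec:corr}, we have $\Theta(\chi)=\tau_e\pi^*$. We also have $\Theta(\chi_0)={\rm id}$. Indeed, the sheet $t=1$ gives the identity, and $r$ maps the sheet $t^a=0$ into $c=0$, which misses the supports. The polynomials $\psi$ form a simplicial set isomorphic to $I_\bullet^{\oplus(a+1)}$, which is connected. So $\tau_e\pi^*\simeq{\rm id}$ for every $e$, and $\pi^*$ is injective on cohomology.

\textbf{Step 3: surjectivity.} The diagonal is open and closed in $W\times_V\ov W$. Let $\ov Q$ be its complement, which is finite flat over $W$, and let $Q=\ov Q\cap(W\times_VW)$. Let $g_2$ be the function $g$ on the second factor. The fiber of $\ov Q$ over $Z$ is $\{t^a=0\}$. So $g_2\in I\,\cO(\ov Q)$, and $Q$ has no points over $Z$.

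For $u\in\cO(\ov Q{}^m)$, consider the correspondence
$$\Gamma=Q^m\times\A^1,\qquad p(w_1,w_2,c)=(w_1,c),\qquad r(w_1,w_2,c)=(w_2,\,ug_2^e\,c).$$
If $D$ belongs to the family that defines $\cN_e$, then $r^{-1}D$ is the preimage of $D_e$ under the map $\ov Q{}^m\times\A^1\to\ov W{}^m\times\A^1$ given by $(w_2,uc)$. So it is finite over $W^m\times\A^1$. Its image misses $c=0$ and $Z\times\A^1$. We obtain maps $\Xi(u):\cN_e(W^m)\to\cN(W^m)$, and $\Xi(0)=0$.

Splitting $W\times_VW$ into the diagonal and $Q$ gives
$$\pi^*\tau_{e+1}=[g^{e+1}]+\Xi(g_2)\quad\text{on }\cN_e(W^\bullet).$$
The first term is homotopic to the natural map to $\cN(W^\bullet)$, because the functions equal to $1$ on $Z$ form a connected simplicial set. The second is homotopic to zero, because $g_2$ vanishes in $\pi_0\,\cO(\ov Q{}^\bullet)=\cO(\ov Q)/I$. As $e$ is arbitrary, $\pi^*$ is surjective on cohomology.
\end{proof}

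\subsection{The comparison theorem}

\begin{thm}\label{thm:nbhd}
In Situation $(\star)$, let $A$ be an animated $R$-algebra with $\pi_0A$ finitely generated and $\dim Y_{\pi_0A}<q$. Then for every local ind-smooth resolution $P_\bullet$ of $A$, the map
$$F_Y(A)\simeq|F_Y(P_\bullet)|\longrightarrow|E_Y(P_\bullet)|$$
is an equivalence.
\end{thm}

\begin{proof}
Let $G$ be the cofiber of $F_Y\to E$. Each $\Spec P_m$ is a cofiltered limit of schemes $N_{(Z)}$, with $N$ smooth affine over $S$ and $Z=\Spec\pi_0A$ closed in $N$. So it is enough to prove that $G(N_{(Z)})=0$ for all pairs $(N,Z)$ with $\dim Y_Z<q$.

\textbf{Claim 1:} \emph{for such a pair, $|G(\hD^\bullet_{N,Z})|=0$.}

Let $V^\bullet$ be the spectrum of a polynomial resolution of $\cO(N)$ over $R$. By Lemma \ref{lem:resolution}, we have $F_Y(\hD^m_{N,Z})\simeq|E(\hD^m_{V^\bullet,Z})|$. Now apply Proposition \ref{prop:acyclic} to $N$ and to each term of $V^\bullet$.

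\textbf{Claim 2:} \emph{for any pair, $G(\hD^0_{N,Z})\to G(\hD^1_{N,Z})$ is an equivalence.}

For $m=0,1$, the scheme $\hD^m_{N,Z}$ is the limit of the schemes $\hD^m_{N',N'}$ over the principal neighborhoods $N'$ of $Z$. So we may assume $Z=N$. Embed $N$ in $\A^n_S$ and split the normal sequence. The addition map from the normal bundle to $\A_S^n$ is \'etale near the zero section. So $N$ is a retract of an affine scheme \'etale over $\A^n_S$, and we may assume that $N$ itself is \'etale over $\A^n_S$.

Choose a closed embedding $N\subset V=\A^n_S\times\A^l$ over $\A^n_S$, and put $V'=N\times\A^l$. Then $V'\to V$ is \'etale, with a section over $N$. Take $V^\bullet$ and $V'^\bullet$ as in Proposition \ref{prop:etale}. By Lemma \ref{lem:resolution},
$$|E(\hD^m_{V^\bullet,N})|\simeq F_Y(\hD^m_{N,N}),\qquad |E(\hD^m_{V'^\bullet,N})|\simeq E(\hD^m_{N,N}).$$
For the second equivalence we apply the lemma to $Y_N\to N$, noting that both $\hD^m_{N,N}$ and its resolution $\hD^m_{V'^\bullet,N}$ are ind-elementary over $N$. The claim now follows from \eqref{eqn:N} and Proposition \ref{prop:etale}.

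\medskip

The complexes $G(N_{(Z)})$ lie in degrees $\leq2q$. Suppose that they do not all vanish, and let $i$ be maximal such that $H^iG(N_{(Z)})\neq0$ for some pair with $\dim Y_Z<q$. Each $\hD^m_{N,Z}$ comes from such a pair. So by Claim 1,
$$0=H^i|G(\hD^\bullet_{N,Z})|={\rm coker}\big(d_0-d_1:H^iG(\hD^1_{N,Z})\to H^iG(N_{(Z)})\big).$$
By Claim 2, both $d_0$ and $d_1$ are inverse to the degeneracy, so they are equal. Hence $H^iG(N_{(Z)})=0$, a contradiction.
\end{proof}

Theorem \ref{thm:nbhd intro} is the case $Y=S=\Spec k$.

\subsection{A Mayer--Vietoris property}

From now on, $T$ runs over the diagram of open subsets $\PP^1-\{\infty\}\supset\mathbb G_m\subset\PP^1-\{0\}$, so that $\lim_T$ is a fiber product. For a morphism $\phi:Y\to\PP^1$, put $Y^T=\phi^{-1}T$. This is a smooth closed subscheme of $Y\times T$, so $Y^T\to S\times T$ is again in Situation $(\star)$.

\begin{prop}\label{prop:MV}
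Let $A$ be a finitely generated $R$-algebra with $\dim Y_A<q$. Then $F_Y(A)\simeq\lim_TF_{Y^T}(A\otimes_k\cO(T))$.
\end{prop}

\begin{proof}
Take a polynomial resolution $P_\bullet$ of $A$. By Theorem \ref{thm:nbhd}, we may compute the two sides with $P_\bullet^h$ and with $(P^h_\bullet\otimes\cO(T))^{\loc}$. We show that the square is then cartesian in each level. Put $H=\Spec P_m^h$ and $Z=\Spec A$.

Suppose we are given a neighborhood $\Omega_T$ of $Z\times T$ in $H\times T$ for each of the three $T$. Let $\Sigma\subset\PP^1_H$ be the complement of their intersection. Its part over $Z$ is $Z\times\{0,\infty\}$. So $\Sigma$ is proper over $H$ with finite fibers over the closed points, and hence it is finite. Since $(H,Z)$ is henselian, $\Sigma=\Sigma_0\sqcup\Sigma_\infty$, where the part of $\Sigma_s$ over $Z$ is $Z\times s$.

Every nonempty closed subset of $\Sigma_s$ meets $Z\times s$. It follows that
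$$\PP^1_H-\Sigma_\infty\ \supset\ \PP^1_H-\Sigma\ \subset\ \PP^1_H-\Sigma_0$$
are neighborhoods of the three $Z\times T$, contained in the given ones. So the triples that form a Zariski Mayer--Vietoris square for $\PP^1_H$ are cofinal. Pull them back to $Y_H$, apply Zariski descent for $M$, and pass to the colimit.
\end{proof}

\section{Stable range II: blow-ups and conclusion}

For a $k$-algebra $A$, let $C(A)$ be the cofiber of $F(A)\to M(A)$. The functor $C$ commutes with filtered colimits. We prove that it vanishes in the stable range, and then deduce Theorem \ref{thm:main}.

\subsection{Local rings}

\begin{lem}\label{lem:local}
Let $A$ be a noetherian local $k$-algebra with proper ideals $I$ and $J$.
\begin{enumerate}
\item If $I$ is nilpotent, then $\tau^{>q}M(A)\simeq\tau^{>q}M(A/I)$.
\item If $I\cap J=0$, then $\tau^{>q}M$ takes the square formed by $A$, $A/I$, $A/J$ and $A/(I+J)$ to a cartesian square.
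\end{enumerate}
\end{lem}

\begin{proof}
For (1), by (M2) it suffices to show that the fiber of $\mathsf T(q)(A)\to\mathsf T(q)(A/I)$ lies in degrees $\leq q$. In characteristic $p$ this is (M3). In characteristic $0$, since $\mathsf T(0)$ is nil-invariant, the fiber is that of $L\Omega^{<q}_A[-1]\to L\Omega^{<q}_{A/I}[-1]$. It lies in degrees $\leq q$, because each $L\Omega^j_A\to L\Omega^j_{A/I}$ is a map of connective complexes that is surjective on $H^0$.

For (2), let $K_e=M(A/I^e)\times_{M(A/(I^e+J))}M(A/J)$. By (M5), the map $M(A)\to\{K_e\}$ is a pro-isomorphism on cohomology. By (M4), the map $H^qM(A/J)\to H^qM(A/(I^e+J))$ is surjective. So $\tau^{>q}K_e$ is the fiber product of the truncations. By (1) it does not depend on $e$, and the assertion follows.
\end{proof}

\subsection{Pencils}

Let $\mathbb B\subset\A^2\times\PP^1$ be the blow-up of the origin of $\A^2=\Spec k[x,y]$. Let $\Psi$ be a functor from animated $k$-algebras to complexes, and let $A$ be an animated $k[x,y]$-algebra. We denote by $\delta\Psi(A)$ the total fiber of the square
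\begin{equation}\label{eqn:pencil}
\vcenter{\xymatrix{\Psi(A)\ar[r]\ar[d]&\lim_T\Psi\big(A\otimes^L_{k[x,y]}\cO(\mathbb B^T)\big)\ar[d]\\
\Psi\big(A\otimes^L_{k[x,y]}k\big)\ar[r]&\lim_T\Psi\big(A\otimes^L_{k[x,y]}\cO(0\times T)\big).}}
\end{equation}
For an ordinary algebra $A$, we define $\delta^{\rm cl}\Psi(A)$ in the same way, with underived tensor products. We say that $A$ is \emph{small} if it is finitely generated, $\dim A<q$ and $\dim A/(x,y)<q-1$. In this case, all the underived rings in \eqref{eqn:pencil} have dimension $<q$.

\begin{lem}\label{lem:finite}
In Situation $(\star)$, suppose that $Y\to S$ is finite. Let $A$ be a finitely generated $R$-algebra with $\dim Y_A<q$. Then $F(A\otimes^L_R\cO(Y))\simeq F_Y(A)$.
\end{lem}

\begin{proof}
Let $P_\bullet$ be a polynomial resolution of $A$ over $R$. Then $P^{\loc}_\bullet\otimes_R\cO(Y)$ is a resolution of $A\otimes^L_R\cO(Y)$. It is ind-smooth over $k$, and it is local because $\cO(Y)$ is finite over $R$. By Theorem \ref{thm:nbhd} over $k$ and Lemma \ref{lem:resolution} over $R$, both sides equal $|M(P^{\loc}_\bullet\otimes_R\cO(Y))|$.
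\end{proof}

\begin{prop}\label{prop:derived}
If $A$ is small, then $\delta F(A)=0$.
\end{prop}

\begin{proof}
Work over $S=\A^2$. The blow-up formula for smooth schemes passes to Kan extensions, and gives
$$F_S(A)\simeq F_{\mathbb B}(A)\times_{F_{0\times\PP^1}(A)}F_{0}(A).$$
Apply Proposition \ref{prop:MV} to $\mathbb B$ and to $0\times\PP^1$. The schemes $\mathbb B^T$ and $0\times T$ are closed in $S\times T$. So Lemma \ref{lem:finite} identifies the resulting square with \eqref{eqn:pencil}. The identifications are compatible, since all of them can be made with one resolution $P_\bullet$ and the resolutions $P_\bullet\otimes\cO(T)$.
\end{proof}

\begin{cor}\label{cor:C}
On affine $k$-schemes of finite type and of dimension $<q$, the following hold.
\begin{enumerate}
\item $F\simeq\Z(q)^{\lse}$.
\item $C$ is a Zariski sheaf, and its stalk at a local ring $A$ is $\tau^{>q}M(A)$. In particular, $C$ lies in degrees $>q$.
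\item $C$ is nil-invariant, and $C(X_1\cup X_2)\simeq C(X_1)\times_{C(X_1\cap X_2)}C(X_2)$ for closed subschemes $X_1$ and $X_2$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P_\bullet$ be a polynomial resolution of $A$. Smooth affine schemes $N$ have the lifting property for henselian surjections, so $N(P^h_\bullet)\to N(A)$ is a trivial Kan fibration; see \cite[Appendix A]{EHKSY}. Hence $\Z(q)^{\lse}(A)\simeq|M(P_\bullet^h)|$, and (1) follows from Theorem \ref{thm:nbhd}.

When $(x,y)$ is the unit ideal, Proposition \ref{prop:derived} gives descent for the cover $D(x)\cup D(y)$. For a cover by $D(f_1),\dots,D(f_n)$ with $\sum a_if_i=1$, we may then check descent after restricting to $D(f_n)$, to $D(1-a_nf_n)$ and to their intersection. On each of these, fewer of the $D(f_i)$ already cover. So descent follows by induction on $n$. The stalks are given by (1) and (M4), which proves (2).

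On a noetherian space of finite dimension, equivalences of sheaves are detected on stalks. So (3) follows from (2) and Lemma \ref{lem:local}.
\end{proof}

\begin{prop}\label{prop:classical}
If $A$ is small, then $\delta^{\rm cl}C(A)=0$.
\end{prop}

\begin{proof}
We first check that $\delta\mathsf T(q)=0$ on all animated $k[x,y]$-algebras. On polynomial algebras, $\delta\mathsf T(j)=0$ for every $j\geq0$, by (M1) in weight $j$ and (M2). In characteristic $p$, this extends to all animated algebras by (M3). In characteristic $0$, we get $\delta L\Omega^j=0$ on polynomial algebras, hence on all animated algebras by sifted colimits. We conclude because the Hodge filtration is complete.

Write $A=P/I$ with $P$ a finitely generated polynomial algebra over $k[x,y]$, and put $A_e=P/I^e$. Let $\{B_e\}$ be any of the towers of derived tensor products in \eqref{eqn:pencil} for $\{A_e\}$. The tower $\{\pi_jB_e\}$ is zero for $j>2$. For $j>0$ it is pro-zero by the Artin--Rees lemma, applied over $P$ or $P\otimes\cO(T)$.

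It follows that $\{B_e\}\to\{\pi_0B_e\}$ is an equivalence of pro-animated rings. Indeed, the Postnikov map $\tau_{\leq j}B_e\to\tau_{\leq j-1}B_e$ is functorially a pull-back of $\pi_0B_e\to\pi_0B_e\oplus(\pi_jB_e)[j+1]$, and the latter is a pro-equivalence. So $\{\delta\Psi(A_e)\}\simeq\{\delta^{\rm cl}\Psi(A_e)\}$ for every functor $\Psi$.

By Proposition \ref{prop:derived}, the tower $\{\delta^{\rm cl}F(A_e)\}$ is therefore pro-zero. The underived square is an abstract blow-up square, so (M2) gives $\delta^{\rm cl}M\simeq\delta^{\rm cl}\mathsf T(q)$. Thus $\{\delta^{\rm cl}M(A_e)\}$ is pro-zero as well, and hence so is $\{\delta^{\rm cl}C(A_e)\}$. But this last tower is constant by Corollary \ref{cor:C}(3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}

By Corollary \ref{cor:C}(1), it remains to show that $C(A)=0$ when $A$ is finitely generated of dimension $<q$. Suppose not. Let $d<q$ be the least dimension of a counterexample. Let $i$ be the least degree such that $H^iC(A)\neq0$ for some $A$ of dimension $d$; it exists by Corollary \ref{cor:C}(2). By Corollary \ref{cor:C}(3), we may assume that $A$ is a domain. Let $K$ be its fraction field, and fix $0\neq\alpha\in H^iC(A)$.

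\textbf{Claim:} \emph{for every ring $A\subset B\subset K$ and every $z\in K^\times$, the map}
$$H^iC(B)\longrightarrow H^iC(B[z])\oplus H^iC(B[z^{-1}])$$
\emph{is injective.}

We may assume that $B$ is finitely generated. Write $z=y/x$ with $x,y\in B$. Then $Z=V(x,y)$ has dimension $<d$, so $B$ is small and $C(Z)=0$. Let $X_T$ be the spectrum of $B[z]$, $B[z^{\pm1}]$ or $B[z^{-1}]$, according to $T$. As a set, the spectrum of $B\otimes_{k[x,y]}\cO(\mathbb B^T)$ is the union of $X_T$ and $Z\times T$, and these meet in dimension $<d$. So the value of $C$ on it is $C(X_T)\oplus C(Z\times T)$.

Proposition \ref{prop:classical} now gives $C(B)\simeq\lim_TC(X_T)$. The claim follows, since $H^{i-1}C(B[z^{\pm1}])=0$.

\medskip

By Zorn's lemma, there is a ring $A\subset V\subset K$ that is maximal among those over which $\alpha$ stays nonzero. By the claim, $V$ contains $z$ or $z^{-1}$ for every $z\in K^\times$. So it is a valuation ring, of rank $\leq d$. It is a filtered union of local rings of $d$-dimensional varieties, so $C(V)=\tau^{>q}M(V)$ by Corollary \ref{cor:C}(2). This vanishes by Lemma \ref{lem:valuation} below, a contradiction. \qed

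\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:cycles} and Theorem \ref{thm:nbhd}, we have $z^q(Y,P_\bullet)\simeq F_Y(A)[2q]$ for every smooth resolution $P_\bullet$. So it remains to prove that $F_Y(A)\to M(X)$ is an equivalence. We use induction on an integer $r$ for which there is a finite $S$-morphism $x=(x_0:\dots:x_r):Y\to\PP^r_S$. The base $S$ is allowed to vary. For $r=0$, the assertion follows from Lemma \ref{lem:finite} and Theorem \ref{thm:affine}. Let $r\geq1$.

\textbf{Step 1: choice of coordinates.} By graded prime avoidance, there are forms $f_0,\dots,f_r$ without a common zero on $\PP^r_k$, such that $f_0$ avoids the associated points of $X$ and $f_1$ avoids those of $X\cap\{f_0=0\}$. After taking powers, they have the same degree and define a finite endomorphism of $\PP^r_k$. Composing with it, we may assume that $(x_0,x_1)$ is a regular sequence on $X$.

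Next replace $S$ and $Y$ by $S\times{\rm GL}_{r+1}$ and $Y\times{\rm GL}_{r+1}$, with the morphism $(y,g)\mapsto g\cdot x(y)$, and map $\Spec A$ to $g=1$. This changes neither $X$ nor the Tor condition. It does not change $F_Y(A)$ either, by Lemma \ref{lem:resolution}, since an elementary algebra over the new base is elementary over the old one. Now $Y\to\PP^r_k$ is smooth.

\textbf{Step 2: blowing up.} The scheme $Z=\{x_0=x_1=0\}\subset Y$ is smooth, and so is the blow-up $\widetilde Y\subset Y\times\PP^1$ of $Y$ along $Z$. The sequence $(x_0,x_1)$ is regular on $X$, and the equation of $\widetilde Y$ is a nonzerodivisor on $X\times\PP^1$. So $Z$ and $\widetilde Y$ satisfy the Tor condition, and $\widetilde Y_A$ is the blow-up of $X$ along the regular immersion $Z_A\subset X$. The schemes $\widetilde Y_A$ and $Z_A\times\PP^1$ have dimension $\leq\dim X$.

By (M1), we have compatible equivalences
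$$F_Y(A)\simeq F_{\widetilde Y}(A)\times_{F_{Z\times\PP^1}(A)}F_Z(A),\qquad M(X)\simeq M(\widetilde Y_A)\times_{M(Z_A\times\PP^1)}M(Z_A).$$
By Proposition \ref{prop:MV} and Zariski descent for $M$, it is therefore enough to treat $Z\to S$ with the algebra $A$, and $\widetilde Y^T\to S\times T$ and $Z\times T\to S\times T$ with the algebra $A\otimes\cO(T)$. On each of these schemes, one of $x_0,x_1$ is a multiple of the other by a function on the base. So each is finite over $\PP^{r-1}$ over its base, and the induction hypothesis applies. \qed

\medskip

Finally, let $X$ be any quasi-projective $k$-scheme. Write it as a finite union of open sets $D_+(s_i)$ in ${\rm Proj}\,B$, where $B=k[x_0,\dots,x_r]/J$ and the $s_i$ are forms. Choose a graded polynomial resolution $P_\bullet$ of $B$ over $k[x_0,\dots,x_r]$. For a nonempty set $I$ of indices, let $P_{I,\bullet}$ be the degree zero part of $P_\bullet[1/\prod_{i\in I}s_i]$. It is a smooth resolution of the coordinate ring of $\bigcap_{i\in I}D_+(s_i)$.

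\begin{cor}\label{cor:qproj}
If $q>\dim X$, then the total complex of the finite \v{C}ech complex $I\mapsto z^q(\Spec k,P_{I,\bullet})$ has $n$-th homology $H^{2q-n}_{\mot}(X,\Z(q))$, for every $n\in\Z$.
\end{cor}

\begin{proof}
The equivalences of Theorem \ref{thm:main} are compatible with restriction, by Lemma \ref{lem:cycles}. Now use Zariski descent for $M$.
\end{proof}

\subsection{Appendix}

The proof of Theorem \ref{thm:affine} used (M6) for valuation rings that need not be henselian. Here is the reduction.

\begin{lem}\label{lem:valuation}
If $V\supset k$ is a valuation ring of finite rank, then $\tau^{>q}M(V)=0$.
\end{lem}

\begin{proof}
We use induction on the rank, the case of fields being part of (M6). Let $\mathfrak m$ be the maximal ideal, $\mathfrak p$ the next largest prime, and $f\in\mathfrak m-\mathfrak p$. The henselization $V^h$ is a valuation ring with the same value group. The valuation rings $V[1/f]$ and $V^h[1/f]$ have smaller rank. By (M1),
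$$M(V)\simeq M(V^h)\times_{M(V^h[1/f])}M(V[1/f]),$$
and the three terms on the right lie in degrees $\leq q$. By (M4), it suffices to show that $K_q^M(V^h)$ and $K_q^M(V[1/f])$ together generate $H^qM(V^h[1/f])$.

This group is generated by symbols whose entries lie in $\mathfrak m-\mathfrak p$ or in $(V^h)^\times$. Suppose that such a symbol has $r$ entries in $\mathfrak m-\mathfrak p$ and $s$ entries in $(V^h)^\times-V^\times$. If $r=0$ or $s=0$, we are done. Otherwise choose an entry $a$ of the first kind and an entry $u$ of the second.

The ring $V/a$ has only one prime, so $V/a=V^h/a$. Thus $u=c(1+ah)$ with $c\in V^\times$ and $h\in V^h$. If $h$ is a unit, the Steinberg relation gives $\{1+ah,a\}=-\{1+ah,-h\}$. If it is not, we reduce to that case by the identity $(1+ah)(1+a)=1+a(1+h+ah)$. So $\{u,a\}$ is the sum of $\{c,a\}$ and of symbols in units of $V^h$. We conclude by induction on $(r,s)$ in the lexicographic order.
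\end{proof}

\subsection{Final remarks}

\begin{remk}\label{remk:sharp}
Theorem \ref{thm:main} fails for $q=\dim X$, in every positive dimension. For $Y=S=\Spec k$ and a polynomial resolution, the group $\CH^q(Y,P_\bullet;0)$ is a quotient of $\CH^q(\Spec P_0)=0$. But $H^{2q}(X,\Z(q))=\CH_0(X)\neq0$ when $X$ is a product of $q$ punctured complex elliptic curves. This example concerns Zariski neighborhoods. We have not decided whether the second map in Theorem \ref{thm:affine} is an equivalence for $q=\dim A$.
\end{remk}

\begin{remk}
Two further questions are left open. The first is whether the \v{C}ech complex in Corollary \ref{cor:qproj} can be replaced, for every projective $X$, by cycles on Zariski neighborhoods of all of $X$, as it can for the fibers in Theorem \ref{thm:main}. The second is the case of mixed characteristic. There the first obstacle to our argument is the moving lemma used in Proposition \ref{prop:acyclic}.
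\end{remk}

\end{document}
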